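\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\kar}{\operatorname{char}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{bit}[lem]{}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Self-injective algebras over arbitrary fields]
{Self-injective algebras of finite representation type over arbitrary fields}
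\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skowro\'nski and Yamagata asked whether every self-injective algebra of finite
representation type over a field $K$ is socle equivalent to an orbit algebra of
the repetitive category of a tilted algebra of Dynkin type. We show that this
is true if and only if $K$ is perfect. We also determine exactly which types of
stable Auslander--Reiten quiver admit counterexamples. They are
$(A_n,s/n)$ with $s<n$, $(D_{3m},1/3)$ and $(D_{3m},2/3)$. For every other type
the description holds over all fields, and indeed for all artin algebras.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the structure of self-injective algebras of finite
representation type when the ground field is not algebraically closed.

Over an algebraically closed field these algebras were classified by Riedtmann
\cite{R1,R2,R3}, Bretscher, L\"aser and Riedtmann \cite{BLR}, and Hughes and
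Waschb\"usch \cite{HW}. Each of them is socle equivalent to an orbit algebra
$\widehat B/G$, where $B$ is a tilted algebra of Dynkin type and $G$ is an
infinite cyclic group of automorphisms of the repetitive category
$\widehat B$. Asashiba \cite{A1} found the derived equivalence classes. Using
his representatives, Al-Kadi \cite{AK} completed the calculation of $\HH^2$. It
vanishes for most of them, so that these algebras have very few deformations.

All of this work assumes that the field is algebraically closed. In
\cite[Problem 12.4]{SY2}, Skowro\'nski and Yamagata asked whether the
description by orbit algebras holds over an arbitrary field. The main approach
has been their theory of deforming ideals \cite{SY1}, which gives a positive
answer under extra hypotheses on the module category. B{\l}aszkiewicz and
Skowro\'nski \cite{BS} treat algebras having a sectional module that is not the
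middle of a short chain, and Jaworska-Pastuszak and Skowro\'nski \cite{JS} treat
algebras without short cycles. To our knowledge the general question has
remained open.

We answer it for every field and every type of stable Auslander--Reiten quiver.
The answer is positive over perfect fields and negative over every imperfect
field. Moreover the failure is confined to the types whose frequency is less
than one, and these are $(A_n,s/n)$ with $s<n$, $(D_{3m},1/3)$ and
$(D_{3m},2/3)$. In particular the answer is always positive for the types $E_6$,
$E_7$, $E_8$ and for all the Dynkin types which are not simply laced.

The method is to produce the orbit algebra first, as the graded algebra $\gr A$
associated to the filtration of $A$ by the powers of the radical of its
\emph{module category}. This rests on a theorem of Igusa and Todorov
\cite{IT1,IT2}. The algebra $A$ is then a filtered deformation of $\gr A$, and
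it remains to decide when this deformation is trivial modulo the socle.

Section \ref{sec1} collects the results over algebraically closed fields which
we use. In Section \ref{sec2} we prove that $\gr A$ is an orbit algebra of
Dynkin type for every self-injective artin algebra $A$ of finite representation
type. Section \ref{sec3} shows that the filtration splits modulo the socle when
the frequency is at least one, and lists the types of smaller frequency.
Perfect fields are dealt with in Section \ref{sec4} by Galois descent. The
counterexamples are constructed in Section \ref{sec5}, and the results are
brought together in Theorem \ref{final}.

\section{The classification over an algebraically closed field}\label{sec1}

We begin with some terminology. Let $B$ be a basic algebra over a field, viewed
as the category of its indecomposable projective modules, and let $D$ be the
usual duality. The repetitive category $\widehat B$ has objects $(P,m)$ with
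$P\in B$ and $m\in\Z$. Its morphisms are
$$\widehat B((P,m),(Q,m))=B(P,Q),\qquad \widehat B((P,m),(Q,m+1))=DB(Q,P),$$
and all other morphisms are zero. If a group $G$ of automorphisms of
$\widehat B$ acts freely on the objects with finitely many orbits, then
$$\widehat B/G=\bigoplus_{P,Q}\ \bigoplus_{\gamma\in G}\widehat B(P,\gamma Q),$$
where $P,Q$ run through representatives of the orbits, is a self-injective
algebra. We call it an \emph{orbit algebra of Dynkin type} if $B$ is tilted of
(valued) Dynkin type and $G$ is infinite cyclic. In that case every object of
$\widehat B$ has a division ring as its endomorphism ring. Two self-injective
algebras are \emph{socle equivalent} if their quotients by their socles are
isomorphic.

For the next three statements the field is algebraically closed, and algebras
are basic, connected, non-semisimple, self-injective and of finite
representation type. The stable Auslander--Reiten quiver of such an algebra is
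$\Z\Delta/\langle\zeta\tau^{-r}\rangle$, where $\Delta$ is a simply laced Dynkin
graph and $\zeta$ is an automorphism of $\Z\Delta$ with a fixed vertex. Its type
is $(\Delta,f,t)$, where $t$ is the order of $\zeta$ and $f=r/(h-1)$, with $h$
the Coxeter number of $\Delta$. The number $f$ is the \emph{frequency}.

\begin{prop}\cite{A1}, see also \cite[Proposition 1.1]{AK}.\label{types}
The frequency is an integer, except possibly for the types $(A_n,s/n,1)$ with
$n,s\geq1$, and $(D_{3m},s/3,1)$ with $m\geq2$ and $3\nmid s$.
\end{prop}

An algebra is \emph{standard} if its category of indecomposable modules is
equivalent to the mesh category of its Auslander--Reiten quiver.

\begin{thm}\cite{R2,R3,BLR}, see also \cite[Section 3]{Sk}.\label{standard}
Every algebra is socle equivalent to a standard one. Non-standard algebras
occur only in characteristic $2$ and in type $(D_{3m},1/3,1)$.
\end{thm}

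A \emph{configuration} is a set $\mathcal S$ of vertices of $\Z\Delta$ with two
properties in the mesh category: there are no non-zero morphisms between
distinct members of $\mathcal S$, and every vertex has a non-zero morphism to
some member of $\mathcal S$. A group of automorphisms of $\Z\Delta$ is
\emph{admissible} if each orbit contains at most one among a vertex and its
immediate successors, and dually.

\begin{thm}\cite{R2,R3,BLR}.\label{config}
If a non-trivial admissible group $\Pi$ stabilises a configuration of
$\Z\Delta$, then $\Z\Delta/\Pi$ is the stable Auslander--Reiten quiver of an
algebra.
\end{thm}

We shall need two families of Asashiba's representatives \cite{A2}; see also
\cite[Section 1]{AK}. Paths are composed from left to right. Both families are
defined over any field. Their Auslander--Reiten quivers do not depend on the
field, as they are obtained by knitting in the universal cover.

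\begin{bit}\label{repA}
\emph{Type $(A_n,s/n,1)$.} The quiver is an oriented cycle with $s$ arrows, and
all paths of length $n+1$ are zero.
\end{bit}

\begin{bit}\label{repD}
\emph{Type $(D_{3m},s/3,1)$.} For each $i\in\Z/s$ there is an arrow
$\beta_i\colon i\to i+1$, and a path $\alpha^{[i]}_1\cdots\alpha^{[i]}_m$ from
$i$ to $i+2$ passing through $m-1$ further vertices. The relations are
\begin{gather*}
\alpha^{[i]}_1\cdots\alpha^{[i]}_m=\beta_i\beta_{i+1},\qquad
\alpha^{[i]}_m\alpha^{[i+2]}_1=0,\\
\alpha^{[i]}_j\cdots\alpha^{[i]}_m\beta_{i+2}\alpha^{[i+3]}_1\cdots
\alpha^{[i+3]}_j=0\qquad(1\leq j\leq m).
\end{gather*}
The path $\beta_i\beta_{i+1}\beta_{i+2}$ spans the socle of the projective
module at $i$.
\end{bit}

\section{The graded algebra and its covering}\label{sec2}

From now on $A$ is a basic, connected, non-semisimple, self-injective artin
algebra of finite representation type. It is an algebra over a commutative
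local artinian ring $k$, whose residue field we denote by $K$. The main case is
$k=K$. Isomorphisms of algebras are $k$-linear unless we say otherwise. We use
\cite{ARS} for the basic facts of Auslander--Reiten theory.

Let $\rad$ be the radical of the category of finitely generated $A$-modules. It
is nilpotent. Let $\G$ be the graded category whose objects are the
indecomposable $A$-modules, with
$$\G_n(X,Y)=\rad^n(X,Y)/\rad^{n+1}(X,Y).$$
We extend $\G$ additively to all modules and put
$$\L=\gr A=\G(A,A).$$
Thus $\L$ is associated to the filtration $F^n=\rad^n(A,A)$ of $A=\End_A(A)$.
We have $F^1=\rad A$, but in general $F^n$ is larger than $(\rad A)^n$. The
maximal ideal of $k$ acts by radical morphisms, so $\G$ and $\L$ are
$K$-linear.

The following theorem holds for any artin algebra of finite representation
type. It says that the graded algebra associated to an Auslander algebra is an
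Auslander algebra with the same Auslander--Reiten quiver.

\begin{thm}[Igusa and Todorov \cite{IT1,IT2}; see also \cite{Iy}]\label{IT}
The functor $X\mapsto\G(A,X)$ is an equivalence from $\G$ to the category
$\ind\L$ of indecomposable $\L$-modules. It identifies the valued
Auslander--Reiten quivers of $A$ and $\L$.
\end{thm}

In particular $\L$ is self-injective and of finite representation type.

Define the length of a walk in the Auslander--Reiten quiver of $A$ by counting
$+1$ for an arrow and $-1$ for the inverse of an arrow. The lengths of closed
walks form a subgroup $w\Z$ of $\Z$. Since non-projective indecomposable modules
are $\tau$-periodic, we may take $w>0$. Choose a function $d$ from the vertices
to $\Z/w$ which increases by $1$ along every arrow. The space $\G_n(X,Y)$ is
spanned by composites of $n$ irreducible maps, and so
\begin{equation}\label{cong}
\G_n(X,Y)\neq0\quad\Longrightarrow\quad n\equiv d(Y)-d(X)\pmod w.
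\end{equation}

Let $\C$ be the category with objects $(X,n)$, where $X$ is an object of $\G$
and $n\equiv d(X)\pmod w$, and with
$$\C((X,m),(Y,n))=\G_{n-m}(X,Y).$$
We call $n$ the \emph{degree} of $(X,n)$. Let $R$ be the full subcategory on the
objects $(P,n)$ with $P$ projective. The rule $g(X,n)=(X,n+w)$ defines an
automorphism of $\C$ and of $R$, and \eqref{cong} gives
$R/\langle g\rangle\cong\L$.

\begin{lem}\label{cover}
The category $R$ is locally bounded and self-injective, and $\ind R$ is
equivalent to $\C$. Moreover:
\begin{enumerate}
\item[(i)] non-zero morphisms between distinct objects of $\C$ strictly raise
the degree, and endomorphism rings are division rings;
\item[(ii)] the Auslander--Reiten quiver of $R$ is connected, its arrows raise
the degree by $1$, and $\tau$ lowers the degree by $2$;
\item[(iii)] the Nakayama functor $\nu$ raises the degree by a constant
$e\geq2$, and $\Omega^{-1}$ raises the degree of non-projective objects by the
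constant $h=(e+2)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{IT} every indecomposable $\L$-module is gradable. Hence the
indecomposable graded $\L$-modules are the shifts of the modules $\G(A,X)$
\cite{GG}, and the morphisms between them are the homogeneous components of
$\G$. Graded $\L$-modules are the modules over the category with objects $(P,n)$
for all $n\in\Z$. By \eqref{cong} this category is the disjoint union of $w$
shifted copies of $R$, and the indecomposable modules supported on $R$ form
$\C$. The first assertion follows, and (i) is clear.

The radical of $\G$ is its positive part, and it is generated in degree $1$. So
the arrows of the Auslander--Reiten quiver of $R$ are the
$(X,n)\to(Y,n+1)$ with $X\to Y$ an arrow for $A$. This quiver is connected by
the definition of $w$. This proves (ii).

By (ii), every automorphism of this quiver changes the degree by a constant.
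Let $e$ be the constant for $\nu$. For a projective $P$ there is a non-zero map
$P\to\nu P$ which factors through a simple, non-projective module, so $e\geq2$.
The stable translation quiver is also connected, because the two neighbours of
a projective vertex $P$ are related by $\rad P=\tau(P/\soc P)$. Hence
$\Omega^{-1}$ also changes the degree by a constant $h$. From
$\tau=\Omega^2\nu$ we get $-2=-2h+e$.
\end{proof}

\begin{thm}\label{orbit}
The algebra $\L=\gr A$ is an orbit algebra of Dynkin type. More precisely, let
$B$ be the full subcategory of $R$ on the objects of degrees $1-e,\ldots,0$.
Then $R\cong\widehat B$, and $B$ is tilted of Dynkin type.
\end{thm}

\begin{proof}
We regard $\nu$ as an automorphism of $R$. There are natural isomorphisms
$R(P,\nu Q)\cong DR(Q,P)$. By Lemma \ref{cover}(iii), each object of $R$ is
uniquely of the form $\nu^mP$ with $P\in B$. For $P,Q\in B$, the space
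$R(P,\nu^mQ)$ is zero for $m<0$, by degrees. It is also zero for $m\geq2$, being
dual to $R(\nu^{m-1}Q,P)$. For $m=0$ and $m=1$ it is $B(P,Q)$ and $DB(Q,P)$
respectively. Thus $(P,m)\mapsto\nu^mP$ is an isomorphism $\widehat B\cong R$.

By Lemma \ref{cover}(i), the algebra $B$ is triangular with division rings on
the diagonal, so it has finite global dimension. By Happel's theorem
\cite[II.4.9]{Ha}, the inclusion of $B$-modules among $\widehat B$-modules
extends to a triangle equivalence $D^b(B)\simeq\smod R$.

Let $M$ be the direct sum of the non-projective objects of $\C$ of degree $0$ or
$1$. There are finitely many of these, and they meet each $\tau$-orbit exactly
once. Suppose that $X$ is one of them and that $\Hom(P,X)\neq0$ for some
$P\in R$. Then also $\Hom(X,\nu P)\neq0$, so
$$\deg P<\deg X<\deg P+e.$$
Hence $1-e\leq\deg P\leq0$. This shows that $M$ is a $B$-module.

We claim that $M$ is a tilting object of $\smod R$. Write $[1]=\Omega^{-1}$. For
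$i<0$, the summands of $M[i]$ have degree at most $1-h<0$, so
$\sHom(M,M[i])=0$. For $i>0$ the Auslander--Reiten formula gives
$$\sHom(M,M[i])\cong D\sHom(M[i-1],\tau M).$$
This is zero, since $M[i-1]$ lies in degrees $\geq0$ and $\tau M$ lies in
degrees $<0$. The three terms of an almost split triangle lie in three
consecutive degrees. So, by induction on the degree in both directions, $M$
generates $\smod R$. This proves the claim.

A map between non-projective objects which factors through a projective raises
the degree by at least $2$. Hence the stable endomorphism algebra of $M$ is
$H=\End(M)$. It has the form
$\left(\begin{smallmatrix}S_0&N\\0&S_1\end{smallmatrix}\right)$ with $S_0$ and
$S_1$ semisimple, and so it is hereditary.

Thus $M$ is a tilting $B$-module of finite projective dimension whose
endomorphism algebra $H$ is hereditary. By the symmetry of tilting \cite{Mi},
$M$ is a tilting $H$-module with endomorphism algebra $B$, so $B$ is tilted.
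Finally $D^b(H)\simeq\smod R$ is connected, and each of its indecomposable
objects lies in the $\tau$-orbit of a projective $H$-module. So $H$ is connected
and of finite representation type, and its valued graph is Dynkin \cite{DR}.
\end{proof}

Let $\Delta$ be the valued graph of $H$. The stable Auslander--Reiten quiver of
$R$ is $\Z\Delta$, and that of $A$ is $\Z\Delta/\langle g\rangle$. On the objects
of $D^b(H)$ the shift $[2]$ is $\tau^{-1}$ raised to the Coxeter number, so $h$
is the Coxeter number of $\Delta$.

\begin{defin}
The \emph{frequency} of $A$ is $f=w/e$, and the \emph{type} of $A$ is
$(\Delta,f)$.
\end{defin}

If $g=\zeta\tau^{-r}$ and $\zeta$ has a fixed vertex, then $w=2r$ and
$e=2(h-1)$. So this agrees with the frequency of Section \ref{sec1}.

\section{A splitting theorem}\label{sec3}

We first locate the socle in the filtration.

\begin{lem}\label{socle}
We have $\L_n=0$ for $n>e$, $\soc\L=\L_e$ and $\soc A=F^e$.
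\end{lem}

\begin{proof}
The duality $R(P,Q)\cong DR(Q,\nu P)$ shows that $\L_n$ and $\L_{e-n}$ have the
same dimension. So $\L_n=0$ for $n>e$, and $F^{e+1}=0$. Since $F^1=\rad A$, it
follows that $F^e\subseteq\soc A$. The length of $F^e=\L_e$ over $k$ is that of
$\L_0=A/\rad A$. This is also the length of $\soc A$, because $A$ is basic and
self-injective. The same argument applies to $\L$.
\end{proof}

\begin{thm}\label{split}
If $f\geq1$ then $A/\soc A\cong\L/\soc\L$. If $f>1$ then $A\cong\L$.
\end{thm}

\begin{proof}
Put $c=e$ for the first assertion and $c=e+1$ for the second. In both cases
$w\geq c$. By Lemma \ref{socle} it is enough to prove that
$A/F^c\cong\L/\L_{\geq c}$.

Let $P$ and $Q$ be indecomposable summands of $A$. By \eqref{cong}, there is at
most one $n$ with $0\leq n<c$ and $\G_n(P,Q)\neq0$. Hence the filtered module
$\Hom_A(P,Q)/\rad^c(P,Q)$ has at most one non-zero layer, and is equal to that
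layer. Summing over $P$ and $Q$ gives a $k$-linear bijection
$A/F^c\to\L/\L_{\geq c}$.

To see that it is multiplicative, take $u\colon P\to Q$ and $v\colon Q\to P'$
which are non-zero modulo $\rad^c$, lying in the layers of degrees $a$ and $b$.
Then $vu\in\rad^{a+b}(P,P')$. If $a+b\geq c$, the product is zero in both
algebras. Otherwise $a+b$ is the only integer in $[0,c)$ which is congruent to
$d(P')-d(P)$ modulo $w$. The bijection then sends $vu$ to its class in
$\G_{a+b}(P,P')$, and this class is the product of the images of $v$ and $u$.
\end{proof}

\begin{remark}
The second assertion fails for $f=1$. The ring $\Z/p^2$ has type $(A_1,1)$ and
is not an algebra over a field. For examples over a field, see the non-split
Hochschild extensions in \cite{OTY}.
\end{remark}

We now show that Theorem \ref{split} leaves only a short list of types.

\begin{prop}\label{small}
If $f<1$, then the type of $A$ is $(A_n,s/n)$ with $1\leq s<n$, or
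$(D_{3m},1/3)$ or $(D_{3m},2/3)$ with $m\geq2$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of vertices of $\Z\Delta$ given by the simple
$R$-modules. It is stable under $g$. In $\smod R$ there are no non-zero
morphisms between distinct members of $\mathcal S$, and every indecomposable
object has a non-zero morphism to a member of $\mathcal S$.

For vertices $x$ and $y$, the length of $\sHom(x,y)$ over $\End(x)$ is computed
from the valued quiver $\Z\Delta$ by the usual recursion along almost split
triangles. So these two properties of $\mathcal S$ remain true when $D^b(H)$ is
replaced by the derived category of any hereditary algebra with valued graph
$\Delta$, over any field.

Suppose that $\Delta$ is simply laced. Then $\mathcal S$ is a configuration. The
Auslander--Reiten quiver of $A$ has no loops, so $w\geq2$. Since $g$ raises the
degree by $w$, the group $\langle g\rangle$ is admissible. The result now follows
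from Theorem \ref{config} and Proposition \ref{types}.

Suppose that $\Delta$ is not simply laced. We show that $f$ is an integer. The
valued graph $\Delta$ has no non-trivial automorphism, so $g=\tau^{-r}$ on
$\Z\Delta$ for some $r\geq1$. Choose a hereditary algebra $H_0$ over a finite
field with valued graph $\Delta$. Over the algebraic closure it becomes the path
algebra of a Dynkin quiver whose graph $\Delta'$ is of type $A_{2l-1}$,
$D_{l+1}$, $E_6$ or $D_4$. The Frobenius acts on $\Z\Delta'$ by an automorphism
$\rho\neq1$ with a fixed vertex, and $\Z\Delta=\Z\Delta'/\langle\rho\rangle$. The
graphs $\Delta$ and $\Delta'$ have the same Coxeter number.

Let $\mathcal S'$ be the inverse image of $\mathcal S$ in $\Z\Delta'$. Morphism
spaces commute with extension of scalars. Hence every vertex has a non-zero
morphism to a member of $\mathcal S'$, and there are no non-zero morphisms
between members of $\mathcal S'$ in different $\rho$-orbits. Distinct vertices
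in one $\rho$-orbit have the same degree, so there are no non-zero morphisms
between them either. Thus $\mathcal S'$ is a configuration. It is stable under
the admissible group $\langle\rho\tau^{-r}\rangle$. Theorem \ref{config} now
gives an algebra of type $(\Delta',f,t)$ over an algebraically closed field,
where $t>1$ is the order of $\rho$. By Proposition \ref{types}, $f$ is an
integer.
\end{proof}

\section{Application to perfect fields}\label{sec4}

In this section $k=K$ is a perfect field. A bar denotes extension of scalars to
an algebraic closure $\bar K$; this commutes with radicals and socles. For a
finite dimensional algebra $\Gamma$ we write
$$\gr_J\Gamma=\bigoplus_n(\rad\Gamma)^n/(\rad\Gamma)^{n+1},$$
and we say that $\Gamma$ is \emph{radically graded} if
$\Gamma\cong\gr_J\Gamma$.

\begin{lem}\label{descent}
If $\bar\Gamma$ is radically graded, then there is an isomorphism
$\gr_J\Gamma\to\Gamma$ over $K$ which induces the identity on associated graded
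algebras.
\end{lem}

\begin{proof}
An isomorphism $\gr_J\bar\Gamma\to\bar\Gamma$ preserves the powers of the
radical, and so induces a graded automorphism of $\gr_J\bar\Gamma$. Composing
with the inverse of this automorphism, we obtain an isomorphism $\varphi$ which
induces the identity.

Let $U$ be the group of automorphisms $u$ of $\gr_J\bar\Gamma$ such that $u-1$
strictly raises degrees. It is a unipotent algebraic group, and it is defined
over $K$ because $K$ is perfect. Let $\delta_t$ act by $t^n$ in degree $n$. For
$u\in U$, the map $t\mapsto\delta_tu\delta_t^{-1}$ extends to a morphism from
the affine line to $U$ which joins $1$ to $u$. So $U$ is connected, and
therefore $H^1(K,U)$ is trivial \cite[III.2.1]{Se}.

Now $\sigma\mapsto\varphi^{-1}\sigma(\varphi)$ is a Galois cocycle with values
in $U$. It is a coboundary, so $\varphi u$ is Galois invariant for some
$u\in U$. This isomorphism is defined over $K$.
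\end{proof}

Let $X$ be the direct sum of the indecomposable $A$-modules, and let $X'$ be the
sum of the non-projective ones. Put $\Gamma=\End_A(X)$ and
$\Gamma'=\End_A(X')$. Then $\gr_J\Gamma=\G(X,X)$. The next lemma gives the
corresponding statement for $\Gamma'$, and holds over any field.

\begin{lem}\label{corner}
We have $(\rad\Gamma')^n=\rad^n(X',X')$ for all $n$. Hence
$\gr_J\Gamma'=\G(X',X')$.
\end{lem}

\begin{proof}
Consider a chain of $n$ radical maps between indecomposable modules, whose first
and last terms are not projective. We must rewrite its composite using at least
$n$ radical maps and no projective modules. A radical map $P\to P'$ between
projectives factors through $P/\soc P$, so we may assume that no two projectives
are adjacent. A composite $Y\to P\to Z$ of radical maps, with $P$ projective,
can be rewritten as
$$Y\to\rad P\to\rad P/\soc P\to P/\soc P\to Z.$$
The three middle modules have no projective summands, and the two middle maps
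are radical. This gives the required factorisation.
\end{proof}

\begin{thm}\label{perfect}
If $K$ is perfect then $A/\soc A\cong\L/\soc\L$. If moreover the blocks of
$\bar A$ are standard, as is always the case when $\kar K\neq2$, then
$A\cong\L$.
\end{thm}

\begin{proof}
Any finite dimensional $\bar A$-module comes from a module $N$ over
$A\otimes_KK'$, for some finite extension $K'$ of $K$. Since $K'$ is separable,
$N$ is a summand of $N\otimes_KK'$, where $N$ is now regarded as an $A$-module.
Hence every indecomposable $\bar A$-module is a summand of $\bar X$. So the
blocks of $\bar A$ are self-injective of finite representation type. They are
conjugate under the Galois group, and so none of them is semisimple.

Suppose that these blocks are standard. A mesh category is graded by path
length, and the $n$th power of its radical is its part of degree at least $n$.
So $\bar\Gamma=\End_{\bar A}(\bar X)$ is radically graded. Lemma \ref{descent}
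gives an isomorphism $\G(X,X)\cong\Gamma$ which is the identity modulo the
radical. It therefore sends the idempotent belonging to the summand $A$ of $X$
to a conjugate of the corresponding idempotent of $\Gamma$. Taking corners gives
$\L\cong A$.

In general, the indecomposable summands of $\bar X'$ are exactly the
indecomposable modules over $\bar A/\soc\bar A$. By Theorem \ref{standard}, the
category of these modules is equivalent to the category of non-projective
indecomposable modules over a product of standard algebras. By Lemma
\ref{corner}, applied to those algebras, $\bar\Gamma'$ is radically graded. Now
Lemmas \ref{descent} and \ref{corner} give an isomorphism
$\G(X',X')\cong\Gamma'$ which is the identity modulo the radical. Taking the
corners belonging to the summand $A/\soc A$ of $X'$, we obtain
$$A/\soc A\cong\End_A(A/\soc A)\cong\G(A/\soc A,A/\soc A).$$
For an indecomposable projective $P$, the module $P/\soc P$ is the unique
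immediate successor of $P$ in the Auslander--Reiten quiver. So the equivalence
of Theorem \ref{IT} sends $A/\soc A$ to $\L/\soc\L$, and the algebra on the
right is $\L/\soc\L$.
\end{proof}

\section{Non-standard algebras over imperfect fields}\label{sec5}

Let $K$ be an imperfect field of characteristic $p$, and fix
$a\in K\setminus K^p$. We show that each of the types in Proposition
\ref{small} contains a counterexample.

\begin{thm}\label{counter}
Let $(\Delta,f)$ be $(A_n,s/n)$ with $s<n$, or $(D_{3m},s/3)$ with
$s\in\{1,2\}$. There is a self-injective $K$-algebra of finite representation
type, of type $(\Delta,f)$, which is not socle equivalent to any orbit algebra
of Dynkin type.
\end{thm}

\begin{proof}
Put $q=p^2$. The polynomial $y=t^q-a$ is irreducible in $K[t]$; let
$L=K[t]/(y)$. Let $A$ be the ring defined over the field $L$ by the quiver and
relations of \ref{repA} or \ref{repD}. We shall give it a new $K$-algebra
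structure.

In the case \ref{repA}, let $z$ be the sum of the cycles of length $s$. In the
case \ref{repD}, let $z=\sum_i\beta_i\beta_{i+1}$, which is a sum of cycles
because $s$ divides $2$. In both cases $z$ is central and nilpotent. For
\ref{repD}, note that $z$ commutes with each $\beta_i$, and that the first two
relations make it annihilate each $\alpha^{[i]}_j$ on both sides.

Let $\varepsilon$ be the idempotent at a vertex of the cycle in the first case,
or of the $\beta$-cycle in the second. Put
$E=\varepsilon(A/\soc A)\varepsilon$, and write $z$ also for its image in $E$.
In the first case $E$ is generated over $L$ by $z$, and $z\neq0$ because $s<n$.
In the second case $E=L[z]/(z^2)$ if $s=2$, while $E=L[\beta]/(\beta^3)$ and
$z=\beta^2$ if $s=1$. So in all cases $E$ is a commutative local ring and
\begin{equation}\label{notdeep}
z\notin(\rad E)^3.
\end{equation}

Choose $l$ with $z^l=0$ in $A$, and let $O=K[t]/(y^l)$. By Cohen's structure
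theorem, $O$ contains a field which maps isomorphically onto its residue field
$L$. Thus $O\cong L[y]/(y^l)$ as rings. Sending $y$ to $z$ defines a ring
homomorphism from $O$ to the centre of $A$. We make $A$ into a $K$-algebra by
the composite $K\to O\to A$. It is finite dimensional over $K$. The ring has not
changed, so it is self-injective of finite representation type and has type
$(\Delta,f)$. The residue field of $E$ is $L$, with its usual $K$-algebra
structure.

Suppose that $A$ is socle equivalent to an orbit algebra $\widehat B/G$ of
Dynkin type. The local algebra of $\widehat B/G$ at an object $P$ contains the
division algebra $\widehat B(P,P)$, which is a complement to its radical. So $E$
contains a $K$-subalgebra isomorphic to $L$, and hence an element $b$ with
$b^q=a$. Let $\theta\in E$ be the image of $t\in O$. Then $\theta^q-a=z$, and
since $E$ is commutative of characteristic $p$ we have
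$$(\theta-b)^q=z.$$
Therefore $\theta-b$ is nilpotent and $z\in(\rad E)^q$. As $q\geq4$, this
contradicts \eqref{notdeep}.
\end{proof}

\begin{remark}
These algebras are deformations of the kind measured by $\HH^2$. The group
$\HH^2_K(L,L)$ vanishes for a separable extension, but not for the extension $L$
above. The construction multiplies a class in this group by the central element
$z$, and frequency less than one is what allows $z$ to lie outside the socle.
\end{remark}

The algebras of Theorem \ref{counter} are isomorphic to orbit algebras as
rings, although not as $K$-algebras. The next example shows that the answer
remains negative if ring isomorphisms are allowed.

\begin{prop}\label{rings}
There is a local self-injective $K$-algebra $A$ of type $(A_3,1/3)$ such that
$A/\soc A$ is not isomorphic, even as a ring, to the quotient of an orbit
algebra of Dynkin type by its socle.
\end{prop}

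\begin{proof}
Let $L=K(\alpha)$ with $\alpha^p=a$, and let $\delta$ be the $K$-derivation of
$L$ with $\delta(\alpha)=1$. Consider the ring of formal pseudo-differential
operators of order at most $0$ over $(L,\delta)$. It consists of the series
$\sum_{i\geq0}b_ix^i$ with $b_i\in L$, multiplied using the rule
$$xb=\sum_{i\geq0}(-1)^i\delta^i(b)\,x^{i+1}\qquad(b\in L).$$
Let $A$ be its quotient by the ideal $(x^4)$. This is a local $K$-algebra which
is uniserial of length $4$ on both sides. So it is self-injective of type
$(A_3,1/3)$, with socle $Lx^3$. In $A/\soc A$ we have
$x\alpha-\alpha x=-x^2\neq0$. Thus $A/\soc A$ is not commutative, although the
left and right actions of $L$ on $\rad A/(\rad A)^2$ agree.

Suppose that $A/\soc A\cong A'/\soc A'$ as rings, where $A'=\widehat B/G$ is an
orbit algebra of Dynkin type. Then $A'$ is local, and
$A'=\bigoplus_{\gamma\in G}\widehat B(P,\gamma P)$ is graded by $G\cong\Z$. Its
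component of degree zero is a field isomorphic to $L$, and its radical is the
sum of the other components. The bimodule $\rad A'/(\rad A')^2$ is
one-dimensional over $L$, with equal left and right actions. Choose a
homogeneous $x'$ whose class spans it. Then $A'=\sum_jLx'^j$, and the terms of
this sum lie in distinct degrees. So $Lx'$ is a homogeneous component of $A'$,
and it maps isomorphically onto $\rad A'/(\rad A')^2$ as a bimodule. Hence $x'$
commutes with $L$, and $A'$ is commutative. This is a contradiction.
\end{proof}

We conclude by combining Theorems \ref{orbit}, \ref{split}, \ref{perfect} and
\ref{counter} with Propositions \ref{small} and \ref{rings}.

\begin{thm}\label{final}
Let $A$ be a basic, connected, non-semisimple, self-injective artin algebra of
finite representation type, of type $(\Delta,f)$. Then $\gr A$ is an orbit
algebra of Dynkin type with the same valued Auslander--Reiten quiver as $A$.
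\begin{enumerate}
\item[(i)] Suppose that the type of $A$ is none of
$$(A_n,s/n)\ \text{ with }s<n,\qquad(D_{3m},1/3),\qquad(D_{3m},2/3).$$
Then $f\geq1$ and $A$ is socle equivalent to $\gr A$. If $f>1$ then
$A\cong\gr A$.
\item[(ii)] Suppose that $A$ is finite dimensional over a perfect field $K$.
Then $A$ is socle equivalent to $\gr A$, whatever its type. If $\kar K\neq2$
then $A\cong\gr A$.
\item[(iii)] Over every imperfect field, each type listed in \textup{(i)}
contains an algebra which is not socle equivalent to any orbit algebra of Dynkin
type. In type $(A_3,1/3)$ there is such an algebra even if ring isomorphisms are
allowed.
\end{enumerate}
In particular, the problem of Skowro\'nski and Yamagata has a positive answer
over a field $K$ if and only if $K$ is perfect.
\end{thm}

In the types listed in (i), over an imperfect field, the theorem describes $A$
only as a filtered deformation of the orbit algebra $\gr A$. We have not
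classified these deformations.

\end{document}
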